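# A short construction of Liouville Brownian motion from all starting points at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Garban, Rhodes and Vargas that, for every $\gamma<2$, Liouville Brownian motion exists from every starting point and is a Feller diffusion preserving the Liouville measure. We fix one Brownian path and show that the regularized clocks of all its translates converge locally uniformly. This takes one estimate, obtained from Young's inequality and Gaussian hypercontractivity. The rest follows by soft arguments. No result on Gaussian multiplicative chaos is assumed, not even the existence of the Liouville measure.

## 1. Introduction

### 1.1 Setting

We use the setting of [GRV]. Fix $m>0$ and $\gamma\in[0,2)$, and let
$$k(z)=\frac12\int_0^\infty e^{-m^2|z|^2/(2v)-v/2}\,dv,\qquad z\in\mathbb R^2 .$$
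We need only the following properties of this covariance kernel:
$$0\le k\le k(0)=1,\qquad \int_{\mathbb R^2}k<\infty,\qquad 1-k(z)\le C|z|. \tag{1}$$
The integral equals $4\pi/m^2$, and the last bound follows from $1-e^{-a}\le\sqrt a$.

Let $1=c_0<c_1<\cdots$ tend to infinity. Let $Y_1,Y_2,\dots$ be independent continuous centred Gaussian fields on $\mathbb R^2$, with joint law $\mathbb P^X$ and covariances
$$\mathbb E^X[Y_n(x)Y_n(y)]=\int_{c_{n-1}}^{c_n}k(u(x-y))\,\frac{du}{u}.$$
Their sum is the massive Gaussian free field. Put $X_0=0$ and
$$X_n=Y_1+\dots+Y_n,\qquad f_n=c_n^{-\gamma^2/2}e^{\gamma X_n},\qquad M_n(dz)=f_n(z)\,dz .$$
Since $X_n(z)$ has variance $\log c_n$, the sequence $f_n(z)$ is a martingale of mean one.

Let $B$ be the coordinate process on $C([0,\infty),\mathbb R^2)$, with shifts $\theta_s$. Let $P_x$ be Wiener measure started at $x$, and $(\mathcal G_t)$ the usual filtration. For a path $w$, define the clocks
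$$F_n(w,t)=\int_0^t f_n(w_s)\,ds,\qquad F(w,t)=F_\infty(w,t)=\liminf_{n\to\infty}F_n(w,t).$$
We write $F_n(t)$ for $F_n(B,t)$.

Let $D_R$ be the open disc of radius $R$ about $0$, and let $T_R$ be its exit time. Its Green function satisfies
$$E_x\int_0^{T_R}h(B_s)\,ds=\int_{D_R}G_R(x,y)h(y)\,dy,\qquad G_R(x,y)\le\frac1\pi\log\frac{2R}{|x-y|}.$$
Write $G_R\mu(x)=\int_{D_R}G_R(x,y)\,\mu(dy)$.

A *positive continuous additive functional* (PCAF, always in the strict sense) is an adapted process $A\ge0$ that is finite, continuous and satisfies $A_{s+t}=A_s+A_t\circ\theta_s$ on some set of paths $\Lambda$. This set must be stable under the shifts and satisfy $P_x(\Lambda)=1$ for **every** $x$. The *Revuz measure* $\mu$ of $A$ is defined by
$$\int h\,d\mu=\lim_{t\downarrow0}\frac1t\int_{\mathbb R^2}E_x\Big[\int_0^th(B_s)\,dA_s\Big]dx\qquad(h\ge0\text{ Borel}).$$

### 1.2 The theorem

Parts (a)–(c) below are [GRV, Theorem 2.7], with convergence in probability improved to almost sure convergence. Parts (d) and (e) are the conclusions about the diffusion in [GRV, Theorem 2.18, Proposition 2.19, Corollary 2.20]. Path spaces carry the topology of locally uniform convergence.

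**Theorem A (Garban–Rhodes–Vargas).** *For $\mathbb P^X$-almost every field, $M_n$ converges vaguely to a Radon measure $M$ of full support, and the following hold.*

**(a)** *$F$ is a PCAF with Revuz measure $M$. It is the unique PCAF such that $G_RM(B_{t\wedge T_R})+F(t\wedge T_R)$ is a $P_x$-martingale for all $R>0$ and $x\in D_R$.*

**(b)** *For every $x$, $P_x$-almost surely, $F_n\to F$ locally uniformly, $F$ is strictly increasing, and $F(t)\to\infty$ as $t\to\infty$.*

**(c)** *The law of $(B,F)$ under $P_x$ is continuous in $x$.*

**(d)** *The Liouville Brownian motion $\mathcal B_t=B_{F^{-1}(t)}$ is a recurrent strong Markov process with continuous paths and infinite lifetime. Its law under $P_x$ is continuous in $x$. In particular its semigroup $S_t$ is Feller, meaning that it preserves $C_b(\mathbb R^2)$. For every $x$, the processes $\mathcal B^n_t=B_{F_n^{-1}(t)}$ converge $P_x$-almost surely to $\mathcal B$.*

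**(e)** *$S_t$ is symmetric and strongly continuous on $L^2(M)$, and $M$ is invariant.*

### 1.3 Previous proofs

The proof in [GRV] starts from Kahane's theory [K] and the moment bounds for $M$. The table in §1.4 lists its steps. Berestycki [Be] independently constructed the process from one fixed starting point, in a bounded domain.

The later treatments that I know build on [GRV]:

- Andres and Kajino [AK] quote the theorem. They add measurability in the field and pathwise convergence of the increments of $F_n$ under each $P_x$.
- Shin [Sh] gives a short derivation of the existence of the PCAF from [GRV, Proposition 2.3] and the Revuz correspondence. That paper does not reprove (b) or (c).
- Chen and Yu [CY] obtain the process from every point as a limit of random walks. They use [GRV, Theorem 2.7] for strict increase and divergence of the clock.

### 1.4 What is new

We prove the following stronger statement directly and deduce Theorem A from it. Let $\mathbf P=\mathbb P^X\otimes P_0$, with expectation $\mathbf E$.

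**Theorem B.** *For every $\gamma\in[0,2)$, $\mathbf P$-almost surely:*

**(i)** *$F_n(x+B,t)$ converges to the finite limit $F(x+B,t)$, locally uniformly in $(x,t)\in\mathbb R^2\times[0,\infty)$;*

**(ii)** *for every $x\in\mathbb R^2$ and every $n\le\infty$, the map $t\mapsto F_n(x+B,t)$ is an increasing homeomorphism of $[0,\infty)$.*

One null set serves all starting points, so there are no exceptional points to remove. The two proofs compare as follows.

| Step | In [GRV] | Here |
|---|---|---|
| Existence of $M$ | Kahane's theorem | By-product of identity (6) |
| Existence and convergence of the clock, continuity in $x$ | Moments of $M$, uniform volume bounds, convergence of potentials, theorems of Brosamler and Bass–Khoshnevisan | Proposition 3 |
| Strict increase | Kahane's theorem for occupation measures, 0–1 law, coupling | 0–1 law |
| Divergence | Coupling, decorrelation by Kahane's convexity inequality, auxiliary fields, negative moments | Identically distributed positive variables have a divergent sum |
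| Revuz measure, symmetry | Dirichlet form theory | Fubini's theorem, time reversal |

Several ideas have precedents.

- Bass [Ba] and Marcus and Rosen [MR] studied jointly continuous families of additive functionals, starting from given measures. Here joint continuity comes first, and the measure is a consequence.
- Controlling a family of martingales scale by scale, by concentration and a net, is the method of Shmerkin and Suomala [SS]. Falconer and Jin [FJ] proved uniform convergence for parametrized families of Gaussian chaos measures when $\gamma$ is small.
- Estimating a conditional variance through a $p$-th moment with $p$ close to $1$ is familiar for cascades and chaos; see for example [L, §4].
- The 0–1 argument is the one in [GRV], applied to a disc of starting points at once.

We reach every $\gamma<2$ because we take the maximum over the net *conditionally on the coarse field*. The conditional bound involves the coarse field only through one $L^p$ norm, which is the same for all points of the net.

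### 1.5 Tools

Besides textbook facts on martingales and Brownian motion, we use three general inequalities.

- **Young.** If $p,r\ge1$ and $2/p+1/r=2$, then $\iint |h(y)K(y-z)h(z)|\,dy\,dz\le\|h\|_p^2\,\|K\|_r$.

- **Nelson's hypercontractivity** ([N]; [J, Chapter 5]). Let $\mathcal H$ be a centred Gaussian space and $0\le\lambda\le1$. Let $\Gamma_\lambda$ be the Ornstein–Uhlenbeck operator, that is, the linear contraction of $L^2(\sigma(\mathcal H))$ sending $e^{\xi-\mathbf E\xi^2/2}$ to $e^{\lambda\xi-\lambda^2\mathbf E\xi^2/2}$ for $\xi\in\mathcal H$. If $q\ge2$ and $\lambda=(q-1)^{-1/2}$, then $\|\Gamma_\lambda Z\|_{L^q}\le\|Z\|_{L^2}$.

- **Kolmogorov's criterion** ([RY, Theorem I.2.1] and its proof). Let $Z$ be a continuous field on $\mathbb R^2$ with $\|Z(x)\|_{L^8}\le A$ and $\|Z(x)-Z(y)\|_{L^8}\le A|x-y|^{1/2}$ for all $x,y$. Then $\mathbf E\|Z\|_{C^{1/8}(U)}\le C_UA$ for every bounded set $U$. The norm is the supremum norm plus the $\frac18$-Hölder seminorm.

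## 2. The estimate

By enlarging the probability space, we may split each $Y_n$ into independent pieces so that $(c_n)$ contains every power of $2$. The original fields $X_n$ form a subsequence of the new ones, so it suffices to treat this case. Define $n_j$ by $c_{n_j}=2^j$.

Since $\gamma<2$, we can fix $p\in(1,2]$ with $p\gamma^2<4$. Then
$$\delta:=(p-1)\Big(\frac2p-\frac{\gamma^2}{2}\Big)\in(0,1].$$

In this section we fix $R\ge1$ and $j\ge0$, and write
$$c=2^j,\qquad f=f_{n_j},\qquad Y=X_{n_{j+1}}-X_{n_j},\qquad W_\beta=2^{-\beta^2/2}e^{\beta Y},\qquad U=\overline{D}_{2R+1}.$$
Thus $f_{n_{j+1}}=fW_\gamma$, and $f$, $Y$, $B$ are independent. Constants $C$ may depend on $m,\gamma,p,R$, and constants $C_q$ also on $q$. They never depend on $j$. For $a\ge1$, the Gaussian moment formula gives
$$\|f(z)\|_{L^a(\mathbf P)}=c^{(a-1)\gamma^2/2}. \tag{2}$$

**Lemma 1 (one scale).** *For $q\ge2$ and every deterministic bounded Borel function $h$ with compact support,*
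$$\Big\|\int h\,(W_\gamma-1)\,dz\Big\|_{L^q(\mathbf P)}\le C_q\,c^{-2(p-1)/p}\,\|h\|_p .$$

*Proof.* Let $Z_\beta=\int h\,(W_\beta-1)\,dz$, and take $\beta=\gamma\sqrt{q-1}$. Then $Z_\gamma=\Gamma_\lambda Z_\beta$ with $\lambda=(q-1)^{-1/2}$. Nelson's inequality gives
$$\|Z_\gamma\|_{L^q}^2\le \mathbf E Z_\beta^2=\iint h(y)K(y-z)h(z)\,dy\,dz,\qquad K=e^{\beta^2\rho}-1,$$
where $\rho(z)=\int_c^{2c}k(uz)\,du/u$ is the covariance of $Y$.

By (1), $0\le\rho\le1$ and $\int\rho\le Cc^{-2}$. Hence $0\le K\le C_q\rho$, and $\|K\|_r\le C_qc^{-2/r}$ for $r\ge1$. Apply Young's inequality with $1/r=2(p-1)/p$ and take square roots. ∎

Next come two crude bounds. In the first, any fixed power of $c$ would do.

**Lemma 2.**

**(a)** $\mathbf E\|f\|_{C^{1/8}(U)}\le Cc^{31}$.

**(b)** *For $0<\eta\le\frac12$, let $L_\eta=\sup_z\int_0^{T_R}\mathbf 1\{|B_s-z|\le\eta\}\,ds$. Then $\mathbf E L_\eta\le C_q\,\eta^{2-3/q}$ for every integer $q\ge2$.*

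*Proof.* (a) By (1), the Gaussian variable $\xi=X_{n_j}(x)-X_{n_j}(y)$ has variance
$$2\int_1^c\big(1-k(u(x-y))\big)\frac{du}u\le Cc|x-y|.$$
By (2), $\|f(x)\|_{L^{16}}\le c^{30}$. Since $|f(x)-f(y)|\le\gamma|\xi|\,(f(x)+f(y))$, Cauchy–Schwarz gives $\|f(x)-f(y)\|_{L^8}\le Cc^{31}|x-y|^{1/2}$. Apply Kolmogorov's criterion.

(b) Let $\nu(Q)$ be the time spent before $T_R$ in a square $Q$ of the grid of mesh $\eta$. Write $\nu(Q)^q$ as $q!$ times an integral over ordered times and apply the Markov property. This gives Kac's bound
$$\mathbf E\,\nu(Q)^q\le q!\Big(\sup_{y\in D_R}\int_{Q\cap D_R}G_R(y,z)\,dz\Big)^q\le C_q\big(\eta^2\log(1/\eta)\big)^q .$$
At most $C\eta^{-2}$ squares meet $D_R$, and a disc of radius $\eta$ is covered by nine squares. Therefore
$$\mathbf EL_\eta\le9\Big(\sum_Q\mathbf E\,\nu(Q)^q\Big)^{1/q}\le C_q\,\eta^{2-2/q}\log(1/\eta)\le C_q\,\eta^{2-3/q}.\qquad∎$$

For a functional $H(w,t)$, define the random seminorm
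$$[H]_R=\sup\{|H(x+B,t)|:\ |x|\le R,\ 0\le t\le T_R\}.$$
Here $T_R$ is the exit time of the untranslated path $B$, so $\mathbf ET_R=R^2/2$.

**Proposition 3.** $\ \mathbf E\,[F_{n_{j+1}}-F_{n_j}]_R\le C\,2^{-j\delta/2}$.

*Proof.* Put $g=f_{n_{j+1}}-f_{n_j}=f\,(W_\gamma-1)$ and $\eta=\frac12c^{-256}$. Choose an $\eta$-net $\mathcal N$ of $\overline D_R\times[0,1]$ with at most $C\eta^{-3}$ points. For $a=(x,u)\in\mathcal N$, define the smoothed occupation density
$$\varphi_a(z)=\frac1{\pi\eta^2}\int_0^{uT_R}\mathbf 1\{|x+B_s-z|\le\eta\}\,ds .$$
It depends only on $B$, vanishes outside $U$, and is at most $\eta^{-2}L_\eta$.

The integral $\int\varphi_ag$ is obtained from $\int_0^{uT_R}g(x+B_s)\,ds$ by averaging $g$ over discs of radius $\eta$. So, if $(x',u')\in\overline D_R\times[0,1]$ is within $\eta$ of $a$, then
$$\Big|\int_0^{u'T_R}g(x'+B_s)\,ds-\int\varphi_ag\Big|\le 2T_R\,\eta^{1/8}\|g\|_{C^{1/8}(U)} .$$
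Indeed, the time horizon moves by at most $\eta T_R$, and the argument of $g$ by at most $2\eta$. Hence
$$[F_{n_{j+1}}-F_{n_j}]_R\le 2T_R\,\eta^{1/8}\|g\|_{C^{1/8}(U)}+\max_{a\in\mathcal N}\Big|\int\varphi_ag\Big| . \tag{3}$$
By independence and Lemma 2(a), applied at $j$ and $j+1$, the first term has expectation at most $C\eta^{1/8}c^{31}\le C/c$.

For the second term, condition on $f$ and $B$. Bound the maximum by the $\ell^q$ norm over $\mathcal N$, and apply Lemma 1 to each $h=\varphi_af$. For every integer $q\ge2$ this gives
$$\mathbf E\Big[\max_{a\in\mathcal N}\Big|\int\varphi_ag\Big|\ \Big|\ f,B\Big]\le C_q\,\eta^{-3/q}\,c^{-2(p-1)/p}\,\eta^{-2}L_\eta\,\|f\|_{L^p(U)} . \tag{4}$$
By Jensen's inequality and (2), $\mathbf E\|f\|_{L^p(U)}\le Cc^{(p-1)\gamma^2/2}$. By independence and Lemma 2(b), the right side of (4) therefore has expectation at most $C_q\,\eta^{-6/q}c^{-\delta}$.

Take $q\ge3072/\delta$. Then $\eta^{-6/q}\le2c^{\delta/2}$, so both terms in (3) have expectation at most $Cc^{-\delta/2}$. ∎

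Since $F_0(w,t)=t$, summing over $j$ gives
$$\mathbf E\sup_j\,[F_{n_j}]_R<\infty . \tag{5}$$

## 3. Proof of Theorem B

We will use Fubini's theorem freely, so note that the conclusion of Theorem B is a measurable property of the pair (field, path). Part (i) is a Cauchy condition. Given (i), compactness turns (ii) into countably many conditions: for each $n\le\infty$ and each integer $R$,

- $\min_{|x|\le R}\big(F_n(x+B,t)-F_n(x+B,s)\big)>0$ for all rational $s<t$;
- $\min_{|x|\le R}F_n(x+B,i)\to\infty$ as the integer $i$ tends to infinity.

**Convergence.** Given $B$, each $F_n(x+B,t)$ is a martingale in $n$. Hence $[F_n-F_{n_j}]_R$, for $n\ge n_j$, is a submartingale. Doob's inequality and Proposition 3 give
$$\mathbf P\Big(\sup_{n\ge n_j}[F_n-F_{n_j}]_R>\varepsilon\Big)\le\frac C\varepsilon\sum_{i\ge j}2^{-i\delta/2}\xrightarrow[j\to\infty]{}0 .$$
So $(F_n)$ is almost surely Cauchy for $[\,\cdot\,]_R$, for every integer $R$. Since $T_R\to\infty$, this proves (i). In particular, $F(x+B,t)$ is jointly continuous in $(x,t)$.

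**Strict increase.** This is clear for $n<\infty$. For $P_0$-almost every path $w$, statement (i) holds $\mathbb P^X$-almost surely and the supremum in (5) is $\mathbb P^X$-integrable for every integer $R$. Fix such a $w$ and rationals $0\le s<t$, and put
$$H(x)=F(x+w,t)-F(x+w,s).$$
By dominated convergence, $\mathbb E^XH(x)=t-s>0$ for every $x$. Since $H$ is continuous, every $x$ lies in an open disc $V$ with $\mathbb P^X(\inf_VH>0)>0$.

Up to a null set, $\{\inf_VH>0\}$ is the case $N=0$ of the event
$$\Big\{\inf_{y\in V\cap\mathbb Q^2}\ \liminf_{n\to\infty}\int_s^t\frac{f_n}{f_N}(y+w_u)\,du>0\Big\}.$$
This event is the same for all $N$, because $f_N$ is bounded away from $0$ and $\infty$ on the bounded set $V+w([s,t])$. It depends only on $(Y_n)_{n>N}$. By Kolmogorov's 0–1 law it has probability one.

Countably many such discs cover the plane, so almost surely $H>0$ everywhere. Intersecting over rational $s<t$ proves strict increase for all $x$ at once.

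**Divergence.** Fix $n\le\infty$ and an integer $R$. For $i=0,1,2,\dots$ put
$$Z_i=\min_{|x|\le R}\big(F_n(x+B,i+1)-F_n(x+B,i)\big).$$
We have just shown that $Z_i>0$ almost surely. Each $Z_i$ is the same function of the translated fields $(Y_l(B_i+\cdot))_{l\ge1}$ and the path $B_{i+\cdot}-B_i$. The fields are stationary and independent of $B$, so the $Z_i$ all have the same law under $\mathbf P$. By Fatou's lemma,
$$\mathbf P\Big(\sum_iZ_i=\infty\Big)\ge\mathbf P(Z_i>\varepsilon\text{ infinitely often})\ge\mathbf P(Z_0>\varepsilon)\xrightarrow[\varepsilon\downarrow0]{}1 .$$
Since $F_n(x+B,i+1)\ge Z_0+\dots+Z_i$ for $|x|\le R$, this completes the proof of (ii). ∎

## 4. Proof of Theorem A

For a given field, let $\Lambda$ be the set of paths $w$ such that (i) and (ii) of Theorem B hold with $w$ in place of $B$. For almost every field, $P_0(\Lambda)=1$ and the supremum in (5) is $P_0$-integrable for every integer $R$. Fix such a field. We discard no further fields.

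**The additive functional; parts (b) and (c).** By its definition, $\Lambda$ is invariant under the translations $w\mapsto x+w$. Hence $P_x(\Lambda)=1$ for every $x$, which proves (b).

The identity $F_n(\theta_sw,t)=F_n(w,s+t)-F_n(w,s)$ shows that $\theta_s\Lambda\subset\Lambda$ and that $F$ is additive on $\Lambda$. Also, $F$ is adapted, as a lower limit of adapted processes. So $F$ is a PCAF.

The law of $(B,F)$ under $P_x$ is the law of $(x+B,\,F(x+B,\cdot))$ under $P_0$. On $\Lambda$, this pair is a continuous function of $x$. This proves (c).

**The measure $M$ and the Revuz formula.** Let $w\in\Lambda$, $t>0$ and $h\in C_c(\mathbb R^2)$. Fubini's theorem and translation invariance of Lebesgue measure give
$$t\int h\,dM_n=\int_{\mathbb R^2}dx\int_0^th(x+w_s)\,F_n(x+w,ds). \tag{6}$$
Only $x$ in a fixed compact set contribute. By (i), on that set the measures $F_n(x+w,ds)$ on $[0,t]$ have uniformly bounded mass and converge weakly to $F(x+w,ds)$. So the right side converges.

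Therefore $M_n$ converges vaguely to a Radon measure $M$, and (6) holds with $M,F$ in place of $M_n,F_n$. As an identity between measures, it extends to all Borel $h\ge0$. By (ii), its right side is positive for every nonzero continuous $h\ge0$, so $M$ has full support. Averaging over $w$ under $P_0$ gives
$$t\int h\,dM=\int_{\mathbb R^2}E_x\Big[\int_0^th(B_s)\,dF(s)\Big]dx .$$
Thus $M$ is the Revuz measure of $F$.

**The rest of (a).** If $|x|\le R$, the path $x+B$ leaves $D_R$ no later than $B$ leaves $D_{2R}$. By (i) and dominated convergence, the continuous functions $G_RM_{n_j}(x)=E_xF_{n_j}(T_R)$ therefore converge uniformly on $\overline D_R$ to $v(x):=E_xF(T_R)$. So $v$ is continuous and vanishes on $\partial D_R$.

To identify $v$, fix $x\in D_R$ and $r<R-|x|$. The mean of $G_R(\cdot,y)$ over the circle of radius $r$ about $x$ is
$$h_r(y)=G_R(x,y)-\frac1\pi\log_+\frac r{|x-y|}.$$
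Extended by continuity at $x$ and by zero outside $D_R$, this function belongs to $C_c(\mathbb R^2)$. By vague convergence, the mean of $v$ over that circle is $\int h_r\,dM$. As $r\downarrow0$ we have $h_r\uparrow G_R(x,\cdot)$, and so $v(x)=G_RM(x)$.

Additivity and the Markov property now give
$$E_x[F(T_R)\mid\mathcal G_t]=F(t\wedge T_R)+G_RM(B_{t\wedge T_R}),$$
so the right side is a martingale. If a PCAF $A$ has the same property, then $(A-F)(t\wedge T_R)$ is a continuous martingale of finite variation started at $0$. It therefore vanishes, and letting $R\to\infty$ proves uniqueness.

**Part (d).** On $\Lambda$, the path $\mathcal B$ is $B$ reparametrized by a homeomorphism of $[0,\infty)$. So it is continuous and defined for all time. Like $B$, it almost surely visits every nonempty open set at arbitrarily large times.

Inversion of such homeomorphisms is continuous for locally uniform convergence, and so is composition. Write $\mathcal B^\infty=\mathcal B$. By (i) and (ii), for $w\in\Lambda$ the map
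$$(n,x)\longmapsto\mathcal B^n(x+w)\in C([0,\infty),\mathbb R^2)$$
is continuous on $(\mathbb N\cup\{\infty\})\times\mathbb R^2$. This gives the convergence $\mathcal B^n\to\mathcal B$ and the continuity of the law in $x$.

Put $S^n_th(x)=E_xh(\mathcal B^n_t)$. For $h\in C_b(\mathbb R^2)$, bounded convergence shows that $S^n_th(x)$ is continuous in $(n,x)$ on the same space. Hence
$$S_th\in C_b(\mathbb R^2),\qquad S^n_th\to S_th\ \text{ locally uniformly}. \tag{7}$$

Each $\tau_t=F^{-1}(t)$ is a finite stopping time, and additivity gives $\mathcal B_{t+s}=\mathcal B_s\circ\theta_{\tau_t}$ on $\Lambda$. The strong Markov property of $B$ at $\tau_t$ shows that $\mathcal B$ is Markov. A continuous Markov process whose semigroup preserves $C_b$ is strong Markov, by the usual approximation of stopping times from above.

**Part (e).** Let $g,h\in C_c(\mathbb R^2)$ be nonnegative, and let $\lambda>0$ and $n<\infty$. The substitution $t=F_n(s)$ gives
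$$\int_0^\infty e^{-\lambda t}\int g\,S^n_th\,dM_n\,dt=\int_0^\infty ds\int_{\mathbb R^2}dx\;E_x\Big[(gf_n)(B_0)\,e^{-\lambda F_n(s)}\,(hf_n)(B_s)\Big].$$
Reversing time on $[0,s]$ preserves both the measure $\int P_x\,dx$ and the value $F_n(s)$. So the right side is symmetric in $g$ and $h$.

By uniqueness of Laplace transforms and continuity in $t$, we get $\int g\,S_t^nh\,dM_n=\int h\,S^n_tg\,dM_n$ for every $t$. By (7) and vague convergence,
$$\int g\,S_th\,dM=\int h\,S_tg\,dM .$$
Thus the measure $M(dx)\,S_t(x,dy)$ is symmetric. Its first marginal is $M$, because $S_t1=1$. So its second marginal is also $M$, which means that $M$ is invariant.

By invariance and Jensen's inequality, $S_t$ is a contraction on $L^2(M)$. For $h\in C_c(\mathbb R^2)$, continuity of paths gives
$$\|S_th-h\|_{L^2(M)}^2\le2\int h\,(h-S_th)\,dM\xrightarrow[t\downarrow0]{}0 .$$
Since $C_c(\mathbb R^2)$ is dense in $L^2(M)$, the semigroup is strongly continuous. ∎

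**Remark.** The description of the Dirichlet form in [GRV, Theorem 2.18] is obtained there by applying the general time-change theorem [FOT, Theorem 6.2.1] to the clock of Theorem A. That citation applies unchanged. The supplementary results of [GRV] on moments of $F$ and on asymptotic independence are neither used nor reproved here.
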